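\documentclass{amsart}
\usepackage{amssymb,mathtools,esint,hyperref}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\CM}{\mathrm{CM}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\title[Carleson Conditions beyond BMO and Uniform Ellipticity]{Carleson Conditions for Elliptic Operators beyond BMO and Uniform Ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $L^p$ Dirichlet problem for $L=\Div(A\nabla\cdot)$ in dimension $n\ge3$ when $A$ need not be uniformly elliptic and its antisymmetric part need not be in BMO. In place of these hypotheses we ask that the upper ellipticity and the reciprocal of the lower ellipticity have bounded $L^{p_+}$ and $L^{p_-}$ averages on Whitney balls, with $1/p_++1/p_-<2/(n-1)$. For such operators we prove a perturbation theorem of Fefferman--Kenig--Pipher type. We then show that, under a Carleson condition on the mean oscillation of $A$, the elliptic measure of a bounded 1-sided chord arc domain is in $A_\infty$ if and only if the boundary is uniformly rectifiable. The number $2/(n-1)$ is sharp. In particular, for an elliptic symmetric part and an arbitrary antisymmetric part, a Carleson condition on the $L^r$ mean oscillation guarantees solvability for some $p$ on chord arc domains exactly when $r>n-1$. If the antisymmetric part is in BMO then $r=1$ is enough, which appears to be new even for bounded symmetric matrices.
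\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carleson conditions have been the standard way of ensuring absolute continuity of elliptic measure since the work of Dahlberg \cite{Da}. To describe them, let $\Omega\subset\R^n$, $n\ge3$, be a domain with surface measure $\sigma$. Put $\delta(Z)=\dist(Z,\partial\Omega)$ and $B(Z)=B(Z,\delta(Z)/2)$, and write $h\in\CM$ if $h^2\delta^{-1}dZ$ is a Carleson measure. For real matrices $A,A_0,A_1$ and $1\le r\le\infty$ set
\[
\beta_r(Z)=\Big(\fint_{B(Z)}|A_1-A_0|^r\Big)^{1/r},\qquad
\alpha_r(Z)=\Big(\fint_{B(Z)}|A-(A)_{B(Z)}|^r\Big)^{1/r},
\]
where $(A)_B$ is the mean of $A$ on $B$. Let $\omega$ and $\omega_i$ be the elliptic measures of $L=\Div(A\nabla\cdot)$ and $L_i=\Div(A_i\nabla\cdot)$. For bounded uniformly elliptic matrices, $\omega\in A_\infty(d\sigma)$ is equivalent to solvability of the $L^p$ Dirichlet problem for some $p<\infty$, and there are two basic results.
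\begin{itemize}
\item[(P)] If $\beta_\infty\in\CM$ and $\omega_0\in A_\infty(d\sigma)$, then $\omega_1\in A_\infty(d\sigma)$. This is due to Fefferman, Kenig and Pipher \cite{FKP} on the ball, and was carried to chord arc and 1-sided chord arc domains in \cite{MPT,CHMT}.
\item[(O)] If $\alpha_\infty\in\CM$, then $\omega\in A_\infty(d\sigma)$ on Lipschitz domains \cite{KP,DPP}. On a 1-sided chord arc domain this conclusion holds if and only if the boundary is uniformly rectifiable, by the theorem of Hofmann, Martell, Mayboroda, Toro and Zhao \cite{HMMTZ}.
\end{itemize}
The weaker condition $\alpha_2\in\CM$ is studied in \cite{DLM,BTZ}.

Incompressible drifts lead to matrices whose antisymmetric part $A^a$ is unbounded. Li and Pipher \cite{LP} developed the boundary theory under the hypotheses
\begin{gather}
\lambda_0I\le A^s\le\lambda_0^{-1}I,\label{ell}\\
\|A^a\|_{\mathrm{BMO}(\Omega)}\le\Lambda_0,\label{bmo}
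\end{gather}
where $A^s$ is the symmetric part. For this class Dindo\v s, Nystr\"om and Ulmer \cite{DNU} proved (P) on chord arc domains and (O) on Lipschitz domains, using $\beta_r$ and $\alpha_r$ with a large exponent $r=r(n,\lambda_0,\Lambda_0)$. Their paper is our starting point.

Such Carleson conditions see $A$ only through averages over Whitney balls, whereas \eqref{ell} and \eqref{bmo} restrict $A$ at every smaller scale. Restrictions at all scales also appear in the weighted theory of \cite{FP}, in recent work on drifts that are bounded by $C/\delta$ \cite{AH} or are form bounded \cite{MP}, and in the boundary regularity theory of \cite{Ny}. We show that they are not needed, and we find the sharp exponents for what is needed instead. Put
\[
\lambda_A=\inf_{\xi\ne0}\frac{A\xi\cdot\xi}{|\xi|^2},\qquad
\mu_A=\sup_{\xi\neq0}\frac{|A\xi|^2}{A\xi\cdot\xi}.
\]

\begin{defin}
The matrix $A$ is \emph{elliptic in the mean} if there are $K<\infty$ and $p_\pm\in(1,\infty]$ with $\frac1{p_+}+\frac1{p_-}<\frac2{n-1}$ such that, for each $Z\in\Omega$ and some constant antisymmetric matrix $J_Z$,
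\begin{equation}\label{mean}
\Big(\fint_{B(Z)}\mu_{A-J_Z}^{p_+}\Big)^{1/p_+}+\Big(\fint_{B(Z)}\lambda_A^{-p_-}\Big)^{1/p_-}\le K .
\end{equation}
\end{defin}

We make one qualitative assumption throughout: all matrices satisfy \eqref{ell} and \eqref{bmo} on relatively compact subsets of $\Omega$, with constants that may blow up at any rate at $\partial\Omega$. This makes the notion of solution unambiguous (compare \cite{Zh}). These local constants enter none of our estimates.

Our first result extends (P).

\begin{thm}\label{thmP}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded 1-sided chord arc domain. Assume one of the following.
\begin{itemize}
\item[(a)] $A_0$ satisfies \eqref{ell} and \eqref{bmo}, $A_1^s\ge\lambda_0I$, and $\beta_r\in\CM$ for a sufficiently large $r=r(n,\lambda_0,\Lambda_0)$.
\item[(b)] $A_0$ and $A_1$ are elliptic in the mean, and $\beta_*\in\CM$, where
\[\beta_*(Z)=\|(A_0^s)^{-1/2}(A_1-A_0)(A_1^s)^{-1/2}\|_{L^\infty(B(Z))}.\]
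\end{itemize}
Then $\omega_0\in A_\infty(d\sigma)$ implies $\omega_1\in A_\infty(d\sigma)$.
\end{thm}

Our main result extends (O) in both directions. We measure the oscillation of $A$ by
\[
\gamma(Z)=\fint_{B(Z)}\Big(|A-(A)_{B(Z)}|+\frac{|A-(A)_{B(Z)}|^2}{\lambda_A}\Big).
\]
No square root is taken of the second term. Thus $\gamma\approx\alpha_1$ for bounded uniformly elliptic matrices.

\begin{thm}\label{thmO}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded 1-sided chord arc domain. Suppose that $A$ is elliptic in the mean and $\gamma\in\CM$. Then the following are equivalent.
\begin{itemize}
\item[(i)] The $L^p$ Dirichlet problem for $L$ is solvable for some $1<p<\infty$.
\item[(ii)] $\omega\in A_\infty(d\sigma)$.
\item[(iii)] $\partial\Omega$ is uniformly rectifiable.
\item[(iv)] $\Omega$ is a chord arc domain.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
The conclusion of Theorem \ref{thmO} holds in each of the following cases.
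\begin{itemize}
\item[(a)] $A^s\ge\lambda_0I$, the means $(A^s)_{B(Z)}$ are bounded, and $\alpha_r\in\CM$ for some $r>n-1$.
\item[(b)] $A$ satisfies \eqref{ell} and \eqref{bmo}, and $\alpha_1\in\CM$.
\item[(c)] $n\in\{3,4\}$, $A\in W^{1,2}_{\rm loc}(\Omega)$ satisfies \eqref{ell}, and $\delta|\nabla A|\in\CM$.
\end{itemize}
\end{cor}

Part (a) removes the BMO hypothesis from the large norm case of (O) in \cite{DNU}. Part (b) keeps it and lowers the exponent to $1$. Part (c) needs no pointwise bound on $\nabla A$. To see the gain in (b), suppose that a bounded matrix differs from $I$ by a unit amount on a small proportion $\theta(\delta(Z))$ of each $B(Z)$. Then $\alpha_2\in\CM$ requires $\int_0\theta(t)\,dt/t<\infty$, while $\alpha_1\in\CM$ requires only $\int_0\theta(t)^2dt/t<\infty$. For the role of $L^1$ mean oscillation in interior regularity see \cite{DK}.

The exponents above cannot be improved. By a \emph{singular solution} we mean a bounded solution $u\ge0$, $u\not\equiv0$, that vanishes continuously on $\partial\Omega\setminus\mathcal K$, where $\mathcal K$ is compact and $\sigma(\mathcal K)=0$. If one exists, the maximum principle shows that either the continuous Dirichlet problem is unsolvable or $\omega(\mathcal K)>0$. In both cases no $L^p$ Dirichlet problem with $p<\infty$ is solvable.

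\begin{thm}\label{thmS}
For each $n\ge3$ there is a bounded smooth convex domain in $\R^n$ on which the following hold, with locally bounded matrices.
\begin{itemize}
\item[(a)] If $1\le p_+<\infty$, $1\le p_-\le\infty$ and $\frac1{p_+}+\frac1{p_-}>\frac2{n-1}$, there is an $A$ satisfying \eqref{mean}, with $\gamma\lesssim\delta^c$ for some $c>0$, for which $L$ has a singular solution.
\item[(b)] If $1\le r<n-1$, there is an $A$ with $A^s=I$ and $\alpha_r\lesssim\delta^c$ for some $c>0$, for which $L$ has a singular solution.
\item[(c)] There is an $A$ with $A^s=I$ and $\alpha_{n-1}\in\CM$ for which the $L^p$ Dirichlet problem is solvable for no $p<\infty$.
\end{itemize}
\end{thm}

So, under \eqref{ell} alone, the condition $\alpha_r\in\CM$ guarantees solvability on chord arc domains if and only if $r>n-1$. On the critical line we treat only $p_-=\infty$, and we do not discuss small Carleson norms.

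Our range of exponents is the one in which Bella and Sch\"affner \cite{BS} proved Harnack's inequality. Their theorem and that of \cite{HMMTZ} are the two main results we quote. Interior counterexamples outside this range are given in \cite{FSS,AAKT}; see \cite{AD} for drifts. The examples of Theorem \ref{thmS} have no interior singularities, and the failure takes place at the boundary.

The proof of (P) in \cite{FKP,DNU} uses pointwise bounds for the Green's function and square function estimates for the difference of two solutions. We work instead with the logarithm of one positive solution, and obtain in effect a bound on the relative entropy of two elliptic measures. The idea goes back to Moser's logarithmic test function, and similar entropy bounds are known for Fokker--Planck equations \cite{BRS}. The counterexamples use thin pipes in which a shear flow imitates a high conductivity, as in Taylor dispersion \cite{Ta}.

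Section \ref{S2} develops the boundary theory for matrices that are elliptic in the mean. In Section \ref{S3} we derive Theorem \ref{thmP} from the entropy estimate, Lemma \ref{entropy}, which is proved in Section \ref{S4}. Theorem \ref{thmO} and Corollary \ref{cor} are proved in Section \ref{S5}, and Theorem \ref{thmS} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Domains, weights and the $L^p$ Dirichlet problem}
For $Q\in\partial\Omega$ and $R\lesssim\diam\Omega$ let $\Delta=\Delta(Q,R)=B(Q,R)\cap\partial\Omega$ and $T(\Delta)=B(Q,R)\cap\Omega$.

\begin{defin}
$\Omega$ is a \emph{1-sided chord arc domain} if $\sigma(\Delta(Q,R))\approx R^{n-1}$, each $T(\Delta)$ contains a corkscrew point $X_\Delta$ with $\delta(X_\Delta)\approx R$, and any $X,Y\in\Omega$ are joined by a Harnack chain of at most $C\,l(X,Y)$ balls, where
\[
l(X,Y)=\log\Big(2+\frac{|X-Y|}{\min(\delta(X),\delta(Y))}\Big).
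\]
It is a \emph{chord arc domain} if $\R^n\setminus\overline\Omega$ also has corkscrew points.
\end{defin}

In Sections \ref{S2}--\ref{S5}, $\Omega$ is a bounded 1-sided chord arc domain. Implicit constants may depend on $n$, on the constants of $\Omega$, and on those in the hypotheses. For $X\in\Omega$ let $X^*$ be a nearest boundary point, and put
\[
\Delta_X=\Delta(X^*,\delta(X)),\qquad W(X)=B(X,\delta(X)/100).
\]
By Fubini's theorem,
\begin{equation}\label{fub}
\int_\Omega\fint_{kW(Z)}H\,dZ\approx\int_\Omega H\qquad(H\ge0,\ 1\le k\le50).
\end{equation}
We write $\|h\|_{\CM}^2=\sup_\Delta\sigma(\Delta)^{-1}\int_{T(\Delta)}h^2\delta^{-1}$.

A doubling measure $\omega$ is in $A_\infty(d\sigma)$ if $\omega\ll\sigma$ and $d\omega/d\sigma$ satisfies a reverse H\"older inequality on surface balls. By the classical criterion of \cite{CF}, which holds in spaces of homogeneous type, this is equivalent to the following: for each $\eta>0$ there is $c_\eta>0$ such that
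\begin{equation}\label{ainf}
F\subset\Delta,\quad\sigma(F)\ge\eta\,\sigma(\Delta)\quad\Longrightarrow\quad\omega(F)\ge c_\eta\,\omega(\Delta).
\end{equation}
The $L^p$ Dirichlet problem is \emph{solvable} if each $f\in C(\partial\Omega)$ is the boundary value of a solution $u\in C(\overline\Omega)$ and $\|Nu\|_{L^p(\sigma)}\lesssim\|f\|_{L^p(\sigma)}$. Here $N$ is the nontangential maximal function, whose aperture is immaterial.

\subsection{Properties of solutions}
By the qualitative assumption, the theory of \cite{LP} applies on relatively compact subdomains. There the bilinear form of $L$ is bounded and coercive on $W^{1,2}_0$, the maximum principle holds, and solutions are continuous with gradients locally in some $L^{2+\epsilon}$. Also $A\in L^r_{\rm loc}$ for all $r<\infty$. These facts justify the test functions used below. Adding a constant antisymmetric matrix to $A$ does not change $L$.

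For the rest of this section $A$ is elliptic in the mean. Write $|\xi|_A^2=A\xi\cdot\xi$. We have $|A|\le\mu_A\le|A|^2/\lambda_A$. Since $\mu_A=|A^s-A^a(A^s)^{-1}A^a|$, the transpose $A^T$ is also elliptic in the mean, so everything below applies to $L^*$.

Let $B\subset B(Z)$ be a ball of radius comparable to $\delta(Z)$. The Cauchy--Schwarz inequality and \eqref{mean} give, for any $v$,
\begin{equation}\label{P1}
\fint_B\big(|\nabla v|+|(A-J_Z)\nabla v|\big)\lesssim\Big(\fint_B|\nabla v|_A^2\Big)^{1/2}.
\end{equation}
Caccioppoli's inequality $\int\zeta^2|\nabla u|_A^2\le4\int\mu_{A-J_Z}(u-c)^2|\nabla\zeta|^2$ gives, for solutions in $B$,
\begin{equation}\label{P2}
\Big(\fint_{\frac12B}|\nabla u|_A^2\Big)^{1/2}\lesssim\delta(Z)^{-1}\osc_Bu .
\end{equation}
The next result is \cite[Theorems 1 and 2]{BS}, applied to $A-J_Z$.

\begin{thm}\label{BS}
For $B$ as above, subsolutions in $B$ satisfy $\sup_{\frac12B}u\le C\fint_Bu_+$, and nonnegative solutions satisfy $\sup_{\frac12B}u\le C\inf_{\frac12B}u$. The constant depends only on $n$, $p_\pm$, $K$ and $|B(Z)|/|B|$.
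\end{thm}

Thus Harnack's inequality can be used along Harnack chains. Since $|J_Z-(A)_B|\lesssim1$, following a chain also gives
\begin{equation}\label{Jlog}
|J_X-J_Y|\lesssim l(X,Y).
\end{equation}

\begin{lemma}\label{poin}
Let $\Delta=\Delta(Q,R)$ and $J=J_{X_\Delta}$. Then $\int_{T(\Delta)}(\lambda_A^{-1}+\mu_{A-J})\lesssim R^n$. If $v\in W^{1,2}(B(Q,R))$ vanishes outside $\Omega$ and near $\partial\Omega$, then
\[
\fint_{B(Q,R)}|v|\lesssim\Big(R^{2-n}\int_{T(\Delta)}|\nabla v|_A^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We have $\mu_{A-J}\le2\mu_{A-J_Z}+2|J_Z-J|^2\lambda_A^{-1}$. By \eqref{fub}, \eqref{mean} and \eqref{Jlog}, the first integral is at most $C\int_{T(2\Delta)}\log^2(4R/\delta)$. This is $\lesssim R^n$, because Ahlfors regularity gives $|T(2\Delta)\cap\{\delta<sR\}|\lesssim sR^n$.

The upper bound on $\sigma$ implies $\int|\phi|\,d\sigma\lesssim\int|\nabla\phi|$ for compactly supported $\phi$ \cite{MZ}. Let $B=B(Q,R)$ and take $\phi=\zeta\,(v-(v)_B)$, where $\zeta$ is a cutoff in $B$ equal to $1$ on $\frac12B$. Together with Poincar\'e's inequality this yields $R^{n-1}\fint_B|v|\lesssim\int_B|\nabla v|$. Now use the Cauchy--Schwarz inequality and the bound for $\lambda_A^{-1}$.
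\end{proof}

\begin{lemma}\label{growth}
There is $c_0>0$ with the following property. Let $X\in\Omega$, and let $u\ge0$ be a bounded continuous subsolution in $D=\Omega\cap B(X,5\delta(X))$ that vanishes continuously on $\partial\Omega\cap B(X,5\delta(X))$. Then $u(X)\le(1-c_0)\sup_Du$.
\end{lemma}

\begin{proof}
Let $\sup_Du=1$, $R=\delta(X)$ and $\tau>0$. The function $v=1+\tau-u$ is a positive supersolution, and $w=(\log\frac1{2v})_+$ is a subsolution that vanishes near $\partial\Omega$. Let $\zeta$ be a cutoff in $B(X^*,3R)$ equal to $1$ on $B(X^*,2R)$. Testing the inequality for $v$ with $\zeta^2(v^{-1}-2)_+$ gives
\[
\int\zeta^2|\nabla w|_A^2\le4\int_\Omega\mu_{A-J}|\nabla\zeta|^2\lesssim R^{n-2},
\]
with $J$ from Lemma \ref{poin}. The same lemma gives $\fint_{B(X)}w\lesssim1$. Hence $w(X)\lesssim1$ by Theorem \ref{BS}. Let $\tau\to0$.
\end{proof}

Iterating the lemma, we find $\kappa\in(0,1)$ such that
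\begin{equation}\label{holder}
u(X)\lesssim\Big(\frac{|X-Q|}R\Big)^\kappa\sup_{T(\Delta)}u,\qquad X\in T(\Delta),
\end{equation}
for nonnegative continuous subsolutions in $T(\Delta)$ that vanish on $\Delta=\Delta(Q,R)$.

We also have the Carleson estimate: if $u\ge0$ is a bounded solution in $\Omega$ that vanishes continuously on $2\Delta$, then
\begin{equation}\label{carl}
\sup_{T(\Delta)}u\lesssim u(X_\Delta).
\end{equation}
The argument is that of \cite[Lemma 4.4]{JK}. If $u(X_\Delta)=1$, Harnack chains give $\delta\lesssim Ru^{-c}$ on $T(2\Delta)$. Suppose that $u(Y_0)$ is very large for some $Y_0\in T(\Delta)$. Lemma \ref{growth} then produces points with $|Y_{k+1}-Y_k|<5\delta(Y_k)$ and $u(Y_{k+1})\ge(1+c_0)u(Y_k)$. The total length of the steps is $\lesssim Ru(Y_0)^{-c}$, so the points stay in $T(\frac32\Delta)$ and the process never stops. This contradicts the boundedness of $u$.

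\subsection{Elliptic measure}
Exhaust $\Omega$ by increasing smooth domains $\Omega_k\Subset\Omega$. Let $f$ be bounded and Lipschitz on $\R^n$, and let $u_k$ be the solution in $\Omega_k$ with data $f$. For $Q\in\partial\Omega$ apply \eqref{holder} to the functions $(\pm(u_k-f(Q))-R\|\nabla f\|_\infty)_+$, extended by zero, with $R=(|X-Q|\diam\Omega)^{1/2}$. A subsequence of $u_k$ converges locally uniformly, and we obtain a solution $u$ in $\Omega$ with
\begin{equation}\label{lipdata}
|u(X)-f(Q)|\le C_f|X-Q|^{\kappa/2},\qquad X\in\Omega,\ Q\in\partial\Omega.
\end{equation}
By density and the maximum principle, the continuous Dirichlet problem is uniquely solvable. This defines probability measures $\omega^X$. For a Borel set $F$, the function $X\mapsto\omega^X(F)$ is a solution that vanishes continuously on $\partial\Omega\setminus\overline F$. From \eqref{holder} and Harnack's inequality,
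\begin{equation}\label{bourgain}
\omega^{X_\Delta}(\tfrac12\Delta)\gtrsim1,\qquad\omega^X(\Delta_X)\gtrsim1 .
\end{equation}
The next proof uses an iteration of De Silva and Savin \cite{DS}.

\begin{lemma}\label{pole}
If $F\subset\Delta=\Delta(Q,R)$ and $X\in\Omega\setminus B(Q,4R)$, then $\omega^X(F)\approx\omega^{X_\Delta}(F)\,\omega^X(\Delta)$.
\end{lemma}

\begin{proof}
Let $u,v\ge0$ be bounded solutions that vanish continuously on $\partial\Omega\setminus\overline\Delta$, with $u(X_\Delta)=v(X_\Delta)=1$. By \eqref{bourgain} and the maximum principle, it suffices to show that $v(Y)\lesssim u(Y)$ when $Y\in\Omega$ and $|Y-Q|=4R$.

For a small $\eta$ put $\rho_k=2^{-k}R$, $U_k=\Omega\cap B(Y,\rho_k)$ and $V_k=U_k\cap\{\delta\ge\eta\rho_k\}$. We claim that for suitable constants $M,\eta,C_1$, chosen in this order, the solution $z=C_1u-v$ satisfies
\[
z\ge-a_k\ \text{ on }U_k,\qquad z\ge Ma_k\ \text{ on }V_k,
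\]
for some numbers $a_k>0$. Since $Y\in V_k$ for large $k$, this gives $z(Y)>0$.

By \eqref{carl} and Harnack's inequality, $v\lesssim1$ on $U_0$ and $u\ge c(\eta)$ on $V_0$. So the claim holds for $k=0$ if $C_1$ is large. Suppose it holds for $k$. The negative part of $z$ is a subsolution that vanishes on $V_k$. Applying Lemma \ref{growth} repeatedly, in steps of length $5\eta\rho_k$, we get $z\ge-\theta a_k$ on $U_{k+1}$ with $\theta=(1-c_0)^{\lfloor1/(10\eta)\rfloor}$.

Each point of $V_{k+1}\setminus V_k$ is joined to $V_k$ by a Harnack chain of diameter $\lesssim\eta\rho_k$, whose number of balls is bounded independently of $\eta$. For small $\eta$ the chain lies well inside $U_k$. Hence $z+a_k\ge c_1Ma_k$ on $V_{k+1}$, with $c_1\in(0,1)$ independent of $\eta$. Take $M=2/c_1$, and then $\eta$ so small that $\theta M\le1$. The claim follows with $a_{k+1}=\theta a_k$.
\end{proof}

Fix $X_0$ with $\delta(X_0)$ maximal and let $\omega=\omega^{X_0}$. Lemma \ref{pole}, or Harnack's inequality if $X_0\in B(Q,4R)$, gives
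\begin{equation}\label{cop}
\frac{\omega(F)}{\omega(\Delta)}\approx\omega^{X_\Delta}(F),\qquad F\subset\Delta.
\end{equation}
In particular $\omega$ is doubling. Now let $R\ge\delta(X)$ and $F\subset\Delta(X^*,2R)$, and assume that either $R\le10\delta(X)$ or $F\cap\Delta(X^*,R/2)=\emptyset$. Then
\begin{equation}\label{kernel}
\omega^X(F)\lesssim\Big(\frac{\delta(X)}R\Big)^\kappa\frac{\omega(F)}{\omega(\Delta(X^*,R))}.
\end{equation}
In the first case this follows from \eqref{cop} and Harnack's inequality. In the second we also use \eqref{holder} and \eqref{carl}.

By \eqref{cop} and \eqref{kernel}, for data $f\ge0$ and a large aperture, $Nu$ is comparable to the maximal function of $f$ with respect to $\omega$. As in the classical case \cite[Section 1.7]{Ke}, Muckenhoupt's theorem now shows that the $L^p$ Dirichlet problem is solvable for some $1<p<\infty$ if and only if $\omega\in A_\infty(d\sigma)$.

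\subsection{Properties of the Green's function}
Pointwise bounds near the pole are not available, so we average the pole over a Whitney ball.

\begin{lemma}\label{green}
For $X\in\Omega$ there is a nonnegative $G\in W^{1,2}_{\rm loc}(\Omega)$ such that
\begin{equation}\label{Gdef}
\int A\nabla\phi\cdot\nabla G=\fint_{W(X)}\phi
\end{equation}
for all $\phi\in W^{1,2}(\Omega)$ with compact support. For $Y\in\Omega$ and $R=\delta(X)+|X-Y|$,
\begin{equation}\label{Gbd}
(G)_{W(Y)}\lesssim\delta(Y)^{2-n}\Big(\frac{\delta(X)}R\Big)^\kappa\frac{\omega(\Delta_Y)}{\omega(\Delta(X^*,R))}.
\end{equation}
\end{lemma}

\begin{proof}
For large $k$ let $G_k,z_k\in W^{1,2}_0(\Omega_k)$ solve $-L^*G_k=|W(X)|^{-1}1_{W(X)}$ and $-Lz_k=1_{W(Y)}$, and extend them by zero. They are nonnegative, $G_k$ increases with $k$, and
\[
\int_{W(Y)}G_k=\fint_{W(X)}z_k .
\]
Put $\rho=\delta(Y)\le R$. The identity $\int|\nabla z_k|_A^2=\int_{W(Y)}z_k$ and Lemma \ref{poin} on $B(Y^*,2\rho)$ give $\fint_{B(Y)}z_k\lesssim\rho^2$. By Theorem \ref{BS}, $z_k\lesssim\rho^2$ on $\partial(2W(Y))$. The maximum principle and \eqref{bourgain} then give
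\[
z_k(Z)\lesssim\rho^2\omega^Z(\Delta_Y),\qquad Z\in\Omega\setminus2W(Y).
\]

Suppose that $\rho<R/100$. Then $|X-Y|\ge R/3$, so $W(X)$ misses $2W(Y)$ and $\fint_{W(X)}z_k\lesssim\rho^2\omega^X(\Delta_Y)$. The set $F=\Delta_Y$ satisfies the hypotheses of \eqref{kernel}, and \eqref{Gbd} follows for $G_k$.

Suppose that $\rho\ge R/100$. Then $\omega(\Delta_Y)\approx\omega(\Delta(X^*,R))$ by doubling, so we need $\fint_{W(X)}z_k\lesssim\rho^2(\delta(X)/\rho)^\kappa$. If $\delta(X)\ge\rho/4$, this follows from the two bounds for $z_k$ above. Otherwise it follows from \eqref{holder} in $\Omega\cap B(X^*,\rho/2)$, where $z_k$ is a subsolution bounded by $C\rho^2$.

Hence $G_k$ converges in $L^1_{\rm loc}$. The differences $G_k-G_j$, $k>j$, solve the adjoint equation in $\Omega_j$, so the convergence also holds in $W^{1,2}_{\rm loc}$. The limit is $G$.
\end{proof}

\begin{lemma}\label{Gcarl}
For all $\rho>0$ we have $\int_{\{\rho/4<\delta<4\rho\}}(G)_{W(Y)}\,\delta(Y)^{-2}dY\le C_X$. If $\omega\in A_\infty(d\sigma)$ and $h\in\CM$, then, uniformly in $X$,
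\[
\int_\Omega h(Y)^2\,(G)_{W(Y)}\,\delta(Y)^{-2}\,dY\lesssim\|h\|_{\CM}^2 .
\]
\end{lemma}

\begin{proof}
Fubini's theorem gives $\int_{\{\rho/4<\delta<4\rho\}}\delta(Y)^{-n}\omega(\Delta_Y)\,dY\lesssim1$. With \eqref{Gbd} this proves the first claim.

For the second let $k=d\omega/d\sigma$, and let $\mathcal M$ be the maximal operator of $\sigma$. The nontangential maximal function of $Y\mapsto1_{T(\Delta)}(Y)\fint_{\Delta_Y}k\,d\sigma$ is at most $C1_{C\Delta}\mathcal M(k1_{3\Delta})$. By Carleson's embedding lemma, the maximal theorem and the reverse H\"older inequality,
\[
\int_{T(\Delta)}h^2\delta^{-n}\omega(\Delta_Y)\,dY\lesssim\|h\|_{\CM}^2\int_{C\Delta}\mathcal M(k1_{3\Delta})\,d\sigma\lesssim\|h\|_{\CM}^2\,\omega(\Delta).
\]
By \eqref{Gbd}, the points $Y$ with $\delta(X)+|X-Y|\approx2^j\delta(X)$ therefore contribute at most $C2^{-j\kappa}\|h\|^2_{\CM}$. Sum over $j\ge0$.
\end{proof}

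\section{Proof of Theorem \ref{thmP}}\label{S3}

We prove a more general statement, which will also give Theorem \ref{thmO}.

\begin{thm}\label{general}
Let $A_0,A_1$ be elliptic in the mean. Suppose that $A_1-A_0=E+J$, where $J$ is antisymmetric and locally Lipschitz, and $\sup_Z\fint_{B(Z)}|E|<\infty$. Suppose that there is a bounded $h\in\CM$ such that, for every $Z\in\Omega$,
\begin{equation}\label{H1}
\delta(Z)|\nabla J|\le h(Z)\quad\text{on }W(Z),
\end{equation}
and
\begin{equation}\label{H2}
\fint_{W(Z)}|E\nabla u\cdot\nabla v|\le h(Z)\Big(\fint_{4W(Z)}|\nabla u|_{A_1}^2\Big)^{1/2}\Big(\fint_{4W(Z)}|\nabla v|_{A_0}^2\Big)^{1/2}
\end{equation}
whenever $L_1u=0$ and $L_0^*v=0$ in $8W(Z)$. If $\omega_0\in A_\infty(d\sigma)$, then $\omega_1\in A_\infty(d\sigma)$.
\end{thm}

It rests on the following lemma.

\begin{lemma}\label{entropy}
Under the hypotheses of Theorem \ref{general} there is $M>0$ such that, for all $X\in\Omega$ and all positive Lipschitz functions $f$ on $\partial\Omega$,
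\[
-\log\int f\,d\omega_1^X\le M+\fint_{W(X)}\int(-\log f)\,d\omega_0^Y\,dY .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{general}]
Let $F\subset\partial\Omega$ be compact with $\omega_0^X(F)>0$, and let $0<\tau<1$. Apply the lemma to Lipschitz functions decreasing to $\tau+(1-\tau)1_F$. Since $\omega_0^Y(F)\ge c\,\omega_0^X(F)$ on $W(X)$, we obtain
\[
-\log\big(\tau+\omega_1^X(F)\big)\le M+\big(1-c\,\omega_0^X(F)\big)\log\frac1\tau .
\]
Choose $\tau$ so that $c\,\omega_0^X(F)\log\frac1\tau=M+1$. Then $\tau+\omega_1^X(F)\ge e\tau$, and hence
\[
\omega_1^X(F)\ge\exp\Big(-\frac{M+1}{c\,\omega_0^X(F)}\Big).
\]
By inner regularity this holds for Borel sets. Take $F\subset\Delta$ and $X=X_\Delta$, and use \eqref{cop} for both operators. We see that \eqref{ainf} for $\omega_0$ implies \eqref{ainf} for $\omega_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
First note that $\beta_r\in\CM$ implies that $\beta_r$ is bounded. Indeed, each $W(Y)$ contains a point $Y'$ with $\beta_r(Y')\lesssim\|\beta_r\|_{\CM}$, and $B(Y')\supset25W(Y)$. Each $B(Z)$ is covered by boundedly many balls $25W(Y)$ with $Y\in B(Z)$. The same argument applies to $\beta_*$. It also applies to $\alpha_r$, after comparing the means on overlapping balls.

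We use Theorem \ref{general} with $J=0$ and $E=A_1-A_0$. In case (b), \eqref{H2} is immediate with $h=C\beta_*$. Moreover $|E|\le\beta_*(Z)|A_0^s|^{1/2}|A_1^s|^{1/2}$ has bounded mean on $B(Z)$.

In case (a) take $r>n-1$ and $J_Z=(A_0^a)_{B(Z)}$. The John--Nirenberg inequality and the bound on $\beta_r$ give $\fint_{B(Z)}|A_i-J_Z|^r\lesssim1$ for $i=0,1$. So both matrices are elliptic in the mean, with $p_+=r/2$ and $p_-=\infty$. If $r$ is large in terms of $n,\lambda_0,\Lambda_0$, the reverse H\"older inequality for gradients \cite{LP} gives
\[
\Big(\fint_{W(Z)}|\nabla v|^{\frac{2r}{r-2}}\Big)^{\frac{r-2}{2r}}\lesssim\Big(\fint_{4W(Z)}|\nabla v|^2\Big)^{1/2}
\]
for solutions of $L_0^*v=0$. H\"older's inequality now gives \eqref{H2} with $h=C\beta_r$.
\end{proof}

\section{Proof of Lemma \ref{entropy}}\label{S4}

Fix $X$ and $f$. Let $u$ be the $L_1$-solution with data $f$ and put $w=-\log u$. Let $w_0$ be the $L_0$-solution with data $-\log f$. We must show that
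\[
w(X)-(w_0)_{W(X)}\le M .
\]
Let $G$ be the function of Lemma \ref{green} for $A_0$ and $X$.

Subtract constant antisymmetric matrices from $A_0$ and $A_1$ so that the matrix $J_X$ in \eqref{mean} is zero for both. Adjust $J$ by a constant so that $E$ is unchanged. Then $J=A_1-A_0-E$ has bounded mean on $B(X)$, so $|J|\lesssim1$ there by \eqref{H1}. By \eqref{H1} and \eqref{Jlog}, the matrix $J(Z)$ and the constants $J_Z$ of both operators have norm $\lesssim l(X,Z)$.

\subsection{The cutoffs}
Put $e(Z)=(\fint_{4W(Z)}|\nabla w|_{A_1}^2)^{1/2}$. Harnack's inequality and \eqref{P2} for $u$ give
\begin{equation}\label{e1}
e(Z)\lesssim\delta(Z)^{-1},\qquad\osc_{B(X)}w\lesssim1,
\end{equation}
independently of $f$. From \eqref{lipdata} and \eqref{P2} we also have
\begin{equation}\label{e2}
\delta(Z)e(Z)+\delta(Z)\Big(\fint_{W(Z)}|\nabla w_0|_{A_0}^2\Big)^{1/2}+\sup_{W(Z)}|w-w_0|\le C_f\,\delta(Z)^{\kappa/2}.
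\end{equation}
Let $\Omega'=\Omega\setminus B(X,\delta(X)/4)$. For $Z\in\Omega'$ the ball $16W(Z)$ misses $W(X)$, so $L_0^*G=0$ there. Therefore
\begin{equation}\label{e3}
G\approx G(Z)\ \text{ on }8W(Z),\qquad\Big(\fint_{4W(Z)}|\nabla G|_{A_0}^2\Big)^{1/2}\lesssim\frac{G(Z)}{\delta(Z)} .
\end{equation}
By \eqref{Gbd}, $G\lesssim\delta(X)^{2-n}$ on $\Omega'\cap B(X)$.

Let $\psi$ be a cutoff that vanishes on $B(X,\delta(X)/3)$ and equals $1$ off $B(X,2\delta(X)/5)$. For small $\rho$ let $\eta=\min(1,(\delta/\rho-1)_+)$, and put $\Phi=\psi\eta$. We write $O(1)$ for terms bounded independently of $f$, $X$ and $\rho$. We write $o(1)$ for terms that tend to $0$ as $\rho\to0$ with $f$ and $X$ fixed.

By \eqref{P1}, \eqref{e1} and \eqref{e3},
\begin{equation}\label{c1}
\int\Big(G\big(|A_1\nabla w|+|J\nabla w|\big)+|w-w(X)|\,|A_0^T\nabla G|\Big)|\nabla\psi|=O(1).
\end{equation}
Similarly,
\begin{equation}\label{c2}
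\int\Big(G\big(|A_1\nabla w|+|J\nabla w|+|A_0\nabla w_0|\big)+|w-w_0|\,|A_0^T\nabla G|\Big)|\nabla\eta|=o(1).
\end{equation}
Indeed, by \eqref{fub}, \eqref{P1}, \eqref{e2} and \eqref{e3}, the last integral is at most
\[
C_{f,X}\,\rho^{\kappa/2}\log\frac1\rho\int_{\{\rho/4<\delta<4\rho\}}G\,\delta^{-2},
\]
and the first part of Lemma \ref{Gcarl} applies.

\subsection{The main estimate}
Test $L_1u=0$ with $\Phi G/u$. This gives
\begin{equation}\label{id}
\mathcal E:=\int\Phi G\,|\nabla w|_{A_1}^2=-\int A_1\nabla w\cdot\nabla(\Phi G)=-(I_1+I_2+I_3+I_4),
\end{equation}
where
\begin{align*}
I_1&=\int\Phi\,A_0\nabla w\cdot\nabla G,& I_2&=\int\Phi\,E\nabla w\cdot\nabla G,\\
I_3&=\int J\nabla w\cdot\nabla(\Phi G),& I_4&=\int G\,(A_1-J)\nabla w\cdot\nabla\Phi .
\end{align*}
By \eqref{c1} and \eqref{c2}, $I_4=O(1)+o(1)$.

For $I_1$ apply \eqref{Gdef} to $\phi=\eta\,\big(w(X)+\psi(w-w(X))-w_0\big)$, which equals $w(X)-w_0$ on $W(X)$. We get
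\begin{align*}
w(X)-(w_0)_{W(X)}=I_1&+\int(w-w(X))A_0\nabla\psi\cdot\nabla G\\
&+\int(w-w_0)A_0\nabla\eta\cdot\nabla G-\int\eta\,A_0\nabla w_0\cdot\nabla G .
\end{align*}
Testing $L_0w_0=0$ with $\eta G$ shows that $\int\eta A_0\nabla w_0\cdot\nabla G=-\int GA_0\nabla w_0\cdot\nabla\eta$. So \eqref{c1} and \eqref{c2} give
\[
I_1=w(X)-(w_0)_{W(X)}+O(1)+o(1).
\]

Since $J$ is antisymmetric, $I_3=-\sum_{i,j}\int\Phi G\,\partial_iJ_{ij}\,\partial_jw$. In $I_2$ we have $\nabla w=-\nabla u/u$, and $u\approx u(Z)$ on $4W(Z)$. Let $D$ be the set of $Z$ for which $W(Z)$ meets $\supp\Phi$; it is contained in $\Omega'$. We apply \eqref{H2} with $v=G$ to $I_2$, and \eqref{H1} and \eqref{P1} to $I_3$. With \eqref{fub} and \eqref{e3} this gives
\[
|I_2|+|I_3|\lesssim\int_D\frac{h\,G\,e}{\delta}\le\Big(\int_D\frac{h^2G}{\delta^2}\Big)^{1/2}\Big(\int_DGe^2\Big)^{1/2}.
\]
The first factor is $O(1)$ by Lemma \ref{Gcarl}. In the second, the points $Z$ with $\Phi=1$ on $4W(Z)$ contribute at most $C\mathcal E$ to the integral, by \eqref{fub} and \eqref{e3}. The other points of $D$ lie in $\Omega'\cap B(X)$ or satisfy $\rho/4<\delta(Z)<4\rho$. The former contribute $O(1)$ by \eqref{e1}. The latter contribute $o(1)$ by \eqref{e2} and Lemma \ref{Gcarl}.

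Returning to \eqref{id}, we conclude that for all sufficiently small $\rho$,
\[
w(X)-(w_0)_{W(X)}\le-\mathcal E+C(\mathcal E+1)^{1/2}+C .
\]
The right side is bounded above by a constant independent of $\mathcal E\ge0$. \qed

\section{Operators with coefficients satisfying a Carleson condition}\label{S5}

We shall compare $A$ with a symmetric, bounded and locally Lipschitz matrix, to which the following theorem applies.

\begin{thm}[\cite{HMMTZ}]\label{HM}
Let $\Omega\subset\R^n$, $n\ge3$, be a 1-sided chord arc domain. Let $S$ be bounded, uniformly elliptic and locally Lipschitz, with $\delta|\nabla S|\in L^\infty\cap\CM$. Then the elliptic measure of $\Div(S\nabla\cdot)$ is in $A_\infty(d\sigma)$ if and only if $\partial\Omega$ is uniformly rectifiable, and if and only if $\Omega$ is a chord arc domain.
\end{thm}

The Cauchy--Schwarz inequality alone would give the next estimate with $\gamma^{1/2}$ in place of $\gamma$. The equation doubles the exponent.

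\begin{lemma}\label{flux}
If $A$ is elliptic in the mean and $Lu=0$ in $8W(Z)$, then
\[
\fint_{W(Z)}|(A-(A)_{B(Z)})\nabla u|\lesssim\min(1,\gamma(Z))\Big(\fint_{4W(Z)}|\nabla u|_A^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\bar A=(A)_{B(Z)}$, $\varepsilon=A-\bar A$ and $\gamma=\gamma(Z)$. If $\gamma\ge1$, use \eqref{P1} and $|\bar A-J_Z|\le K$.

Let $\gamma<1$. Rescale so that $W=W(Z)$ is the unit ball, and normalize $\int_{4W}u=0$ and $\int_{4W}|\nabla u|_A^2=1$. Then $\|u\|_{L^1(4W)}\lesssim1$ by \eqref{P1}. For any $v$ and any $D\subset4W$,
\begin{equation}\label{half}
\int_D|\varepsilon||\nabla v|\lesssim\gamma^{1/2}\Big(\int_D|\nabla v|_A^2\Big)^{1/2}.
\end{equation}
By \eqref{mean} and Jensen's inequality, $K^{-1}I\le\bar A^s\le KI$. Let $\Gamma$ be the fundamental solution of $\Div(\bar A\nabla\cdot)=\Div(\bar A^s\nabla\cdot)$, and put
\[
V=-\Gamma*\Div(1_{4W}\,\varepsilon\nabla u).
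\]
Since $|\nabla\Gamma(Y)|\lesssim|Y|^{1-n}$, \eqref{half} gives $\|V\|_{L^1(4W)}\lesssim\gamma^{1/2}$. The function $\bar u=u-V$ solves $\Div(\bar A\nabla\bar u)=0$ in $4W$ in the sense of distributions. Hence it is smooth and $|\nabla\bar u|\lesssim1$ on $3W$. Thus $V\in W^{1,2}(3W)$ and $LV=-\Div(\varepsilon\nabla\bar u)$.

Let $V_1\in W^{1,2}_0(3W)$ solve this same equation. Testing with $V_1$, and using \eqref{half} and \eqref{P1}, we get
\[
\Big(\int_{3W}|\nabla V_1|_A^2\Big)^{1/2}+\|V_1\|_{L^1(3W)}\lesssim\gamma^{1/2}.
\]
Now $V-V_1$ is an $L$-solution in $3W$ with $L^1$ norm $\lesssim\gamma^{1/2}$. By Theorem \ref{BS} it is bounded by $C\gamma^{1/2}$ on $2W$. Applying \eqref{P2} to it, we find $\int_W|\nabla V|_A^2\lesssim\gamma$. A last use of \eqref{half} gives
\[
\int_W|\varepsilon\nabla u|\le\int_W|\varepsilon||\nabla\bar u|+\int_W|\varepsilon||\nabla V|\lesssim\gamma .\qedhere
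\]
\end{proof}

\subsection{Proof of Theorem \ref{thmO}}
The equivalence of (i) and (ii) was shown in Section \ref{S2}. We mollify $A$ as in \cite{DPP,DNU}. Let $\phi\ge0$ be smooth, supported in $B(0,1/100)$, with integral $1$, and set
\[
\hat A(Y)=\int A(Y-\delta(Y)\xi)\phi(\xi)\,d\xi,\qquad S=\hat A^s .
\]
By \eqref{mean} and Jensen's inequality, $S$ is bounded and uniformly elliptic. If $Y\in8W(Z)$ then $W(Y)\subset B(Z)$. Subtracting $(A)_{B(Z)}$ from $A$ and differentiating the kernel, we obtain
\begin{equation}\label{moll}
|\hat A-(A)_{B(Z)}|+\delta(Z)|\nabla\hat A|\lesssim\alpha_1(Z)\lesssim\min(1,\gamma(Z))\quad\text{on }8W(Z).
\end{equation}
So Theorem \ref{HM} applies to $S$. It remains to show that $\omega\in A_\infty(d\sigma)$ if and only if the elliptic measure $\omega_S$ of $\Div(S\nabla\cdot)$ is in $A_\infty(d\sigma)$.

Write $A-S=E+J$ with $E=A-\hat A$ and $J=\hat A^a$, and let $h=C\min(1,\gamma)$. By \eqref{moll}, condition \eqref{H1} holds, and $|E|$ has bounded means on the balls $W(Z)$, hence on the balls $B(Z)$. Lemma \ref{flux}, \eqref{moll} and \eqref{P1} give
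\[
\fint_{W(Z)}|E\nabla u|\lesssim\min(1,\gamma(Z))\Big(\fint_{4W(Z)}|\nabla u|_A^2\Big)^{1/2}\quad\text{if }Lu=0\text{ in }8W(Z).
\]
Applied to $A^T$, they give the same bound for $E^T\nabla u$ when $L^*u=0$. Since $\delta|\nabla S|\lesssim1$, the Schauder estimates give
\[
\sup_{W(Z)}|\nabla v|\lesssim\Big(\fint_{4W(Z)}|\nabla v|^2\Big)^{1/2}\quad\text{if }\Div(S\nabla v)=0\text{ in }8W(Z).
\]
Therefore \eqref{H2} holds for $(A_0,A_1)=(S,A)$. It also holds for $(A_0,A_1)=(A,S)$, with $-E$ and $-J$ in place of $E$ and $J$. Theorem \ref{general} gives both implications. \qed

\subsection{Proof of Corollary \ref{cor}}
In all cases take $J_Z=(A^a)_{B(Z)}$ and $p_-=\infty$, and note that $\gamma\le\alpha_1+\lambda_0^{-1}\alpha_2^2$.

(a) As observed in Section \ref{S3}, $\alpha_r$ is bounded. Hence \eqref{mean} holds with $p_+=r/2>(n-1)/2$. Since $r>2$, we also have $\gamma\lesssim\alpha_r$.

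(b) By the John--Nirenberg inequality, \eqref{mean} holds for every finite $p_+$. For $f$ of mean zero on a ball $B$ we have the standard inequality
\[
\fint_B|f|^2\lesssim\|f\|_{\mathrm{BMO}(B)}\fint_B|f| .
\]
To see it, normalize the BMO norm, pass to a cube by a bi-Lipschitz map, and make a Calder\'on--Zygmund decomposition at a large constant height. Off the stopping cubes $|f|\lesssim1$. These cubes have total measure $\lesssim\int|f|$, and on each of them $\fint|f|^2\lesssim1$. It follows that $\alpha_2^2\lesssim\alpha_1$, so $\gamma\lesssim\alpha_1$.

(c) For $r=2n/(n-2)$ the Sobolev inequality gives $\alpha_r(Z)^2\lesssim\fint_{B(Z)}\delta^2|\nabla A|^2$. So $\alpha_r\in\CM$ by \eqref{fub}. For $n=3,4$ we have $r>n-1$, and (a) applies. \qed

\section{Proof of Theorem \ref{thmS}}\label{S6}

Put $d=n-1\ge2$ and write points as $(x,t)\in\R^d\times\R$. Let $\Omega\subset\{t>0\}$ be a bounded smooth convex domain containing $(-20,20)^d\times(0,20)$. All constructions take place where $\delta(x,t)=t$.

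\subsection{Shear flows in pipes}

\begin{lemma}\label{pipe}
Let $D\subset\R^n$ be open, and let $U$ be the union of a locally finite family of disjoint open sets $U_i\Subset D$, $i\ge1$. Let $g\ge0$ be locally Lipschitz in $D$, and let $\mathbf F$ be a vector field vanishing off $U$. Let $0<a\le1$ be measurable, with $1/a$ locally bounded and $a=1$ on $U$. Assume that on each $U_i$:
\begin{itemize}
\item $\mathbf F$ and $g$ are smooth, $\mathbf F$ is bounded, and $g$ and $\mathbf F\cdot\nabla g$ have positive lower bounds;
\item there is a smooth $\varphi$ with $\nabla\varphi\ne0$ and $\mathbf F\cdot\nabla\varphi=\nabla g\cdot\nabla\varphi=0$.
\end{itemize}
Then there is an antisymmetric $J$, vanishing off $U$, with $|J|^2=|\mathbf F|^2/(\mathbf F\cdot\nabla g)$ on $U$, such that $A=aI+J$ has the following property. Let $0\le\zeta\le1$ be Lipschitz with compact support in $D$, let $u$ be a positive continuous supersolution near $\supp\zeta$, and let $w=-\log u$. Then, with an absolute constant,
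\begin{equation}\label{pipeineq}
\int\zeta^2\,\mathbf F\cdot\nabla w\lesssim1+\int_{\{g>0\}}\zeta^2a\frac{|\nabla g|^2}g+\int g\,(1+|J|^2)|\nabla\zeta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Work first on one $U_i$. Put $m=(\mathbf F\cdot\nabla g)^{1/2}$ and $\mathbf e=\nabla\varphi/|\nabla\varphi|$. Let $\Sigma(y)=\dist(y,2\mathbb Z)$, let $k$ be large, and let $s=\Sigma'(k\varphi)$, so that $s=\pm1$ a.e. For $\theta\in C_c^\infty(U_i)$ with $0\le\theta\le1$ define
\[
J^T\xi=\frac sm\big((\mathbf e\cdot\xi)\mathbf F-(\mathbf F\cdot\xi)\mathbf e\big),\qquad
\tilde g=g+\frac{\theta\,m}{k|\nabla\varphi|}\Sigma(k\varphi).
\]
Then $J$ is antisymmetric and $|J|=|\mathbf F|/m$. Also $\nabla\tilde g=\nabla g+\theta sm\,\mathbf e+O(1/k)$. The orthogonality relations give $J^T\nabla g=-sm\,\mathbf e$ and $J^T(sm\,\mathbf e)=\mathbf F$. Hence
\[
A^T\nabla\tilde g=\mathbf F+\nabla g-(1-\theta)(\mathbf F+sm\,\mathbf e)+O(1/k).
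\]
Choose $\theta$ equal to $1$ on most of $U_i$, and then $k$ large, so that
\[
g\le\tilde g\le2g,\qquad\int_{U_i}\frac{|A^T\nabla\tilde g-\mathbf F-\nabla g|^2}{g}\le2^{-i}.
\]
Do this for every $i$, and set $\tilde g=g$ off $U$. Then $\tilde g$ is locally Lipschitz. The field $\mathbf R=A^T\nabla\tilde g-\mathbf F$ equals $a\nabla g$ off $U$, so it vanishes a.e.\ on $\{g=0\}$.

Testing the inequality for $u$ with $\zeta^2\tilde g/u$ gives
\[
\int\zeta^2\,\mathbf F\cdot\nabla w\le-\int\zeta^2\tilde g\,a|\nabla w|^2-\int\zeta^2\,\mathbf R\cdot\nabla w-2\int\zeta\tilde g\,A\nabla w\cdot\nabla\zeta .
\]
We have $|A\nabla w|^2\le(1+|J|^2)a|\nabla w|^2$. By Young's inequality the right side is at most
\[
\int_{\{g>0\}}\frac{\zeta^2|\mathbf R|^2}{2a\tilde g}+2\int\tilde g\,(1+|J|^2)|\nabla\zeta|^2,
\]
which proves \eqref{pipeineq}.
\end{proof}

In both examples $\mathbf F$ arises as follows. Probability measures $\nu_t=f(x,t)\,dx$ on the horizontal sections of $U$ are transported by a velocity $V=dx/dt$, and $\mathbf F=f\,(V,1)$. Differentiating along trajectories gives
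\begin{equation}\label{transport}
\int_{\{t'<t<t''\}}\mathbf F\cdot\nabla v=\int v\,d\nu_{t''}-\int v\,d\nu_{t'}
\end{equation}
for smooth $v$. By mollification this holds for continuous $v\in W^{1,2}_{\rm loc}$.

\subsection{A tree of pipes: parts (a) and (b)}
For (b) put $p_+=r/2$ and $p_-=\infty$. In both parts we then have $1/p_++1/p_->2/d$. Let $\vartheta=1/(4d)$. We can choose $e_+>0$ and $e_-\ge0$ with
\begin{equation}\label{exps}
p_+e_+<\tfrac14,\qquad p_-e_-<\tfrac14,\qquad e_++e_->2\vartheta ,
\end{equation}
where the middle condition means $e_-=0$ if $p_-=\infty$.

Put $\ell=2^{-1/(1-\vartheta)}<1/2$, $t_j=\ell^j$ and $\rho_j=t_j^{1+\vartheta}$. Note that $(2^j\rho_j)^d=t_j^{1/2}$. Let $C_j$ be the set of the $2^j$ sums $\sum_{0\le i<j}\pm t_i$. Since $\ell<1/2$, these are ordered lexicographically by their signs and are separated by $\gtrsim t_j$. The infinite sums form a Cantor set $C_\infty$ of measure zero. Put $\mathcal K=C_\infty^d\times\{0\}$.

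Fix a large $j_0$. The tree lies in $0<t<t_{j_0}$. Its section at height $t_j$ is the product of $d$ copies of $\bigcup_{c\in C_j}[c-\rho_j,c+\rho_j]$. Divide the slab $t_{j+1}<t<t_j$ into $d$ equal layers. As $t$ descends through the $i$th layer, only the $i$th factor changes. Each of its intervals is cut at its centre $c$. The right and left halves move, with endpoints affine in $t$, to the intervals of radius $\rho_{j+1}$ centred at $c+t_j$ and $c-t_j$. For large $j_0$ the moving intervals have disjoint interiors.

Let the $U_i$ be the open polytopes swept out by a single box in a single layer, and let $U$ be their union. Let $\nu_t$ be the uniform probability measure on the section. It is transported by the affine motion of the boxes. On $U$ we have $f\approx t^{-1/2}$ and $|V|\lesssim1$.

Define $\chi=(1-t^{-1-\vartheta}\dist(\cdot,U))_+$ for $t<2t_{j_0}$, and $\chi=0$ otherwise. Put
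\[
g=t^{1/2+e_+}\chi^2,\qquad a=t^{e_-}\ \text{ on }\{\chi>0\}\setminus U,\qquad a=1\ \text{ elsewhere}.
\]
Since $d\ge2$, in each layer some horizontal coordinate is at rest, and we take it as $\varphi$. Lemma \ref{pipe} gives a matrix $A=aI+J$ with $|J|^2\approx t^{-e_+}$ on $U$. In part (b) we have $a=1$.

\emph{The coefficients.} If $B(Z)$ meets $\{\chi>0\}$ at height $t$, then $\delta(Z)\approx t$ and $B(Z)$ meets boundedly many of the thickened pipes. So $\{\chi>0\}$ occupies a proportion $\lesssim t^{d\vartheta}=t^{1/4}$ of $B(Z)$. Hence
\[
\fint_{B(Z)}|A-I|^{2p_+}\lesssim t^{1/4-p_+e_+},
\]
which gives $\alpha_r\lesssim\delta^c$ in (b). In (a) we have $\mu_A\le1+|J|^2$ and $\lambda_A=a$, so \eqref{mean} holds with $J_Z=0$ by \eqref{exps}. Moreover $p_\pm\ge1$, so $e_\pm<1/4$ and
\[
\fint_{B(Z)}\Big(|A-I|+\frac{|A-I|^2}{a}\Big)\lesssim t^{1/4}(t^{-e_+}+t^{-e_-})\lesssim t^c .
\]
Since $\fint_{B(Z)}a^{-1}\lesssim1$, this gives $\gamma\lesssim\delta^c$.

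\emph{The singular solution.} The part of $\{\chi>0\}$ with $t\approx t_j$ has volume $\lesssim t_j^{3/2}$, and $|\nabla\chi|\lesssim t^{-1-\vartheta}$. Treating $U$ and its complement separately, we get
\[
\int_{\{g>0\}}a\frac{|\nabla g|^2}g\lesssim\sum_j\big(t_j^{e_+}+t_j^{e_++e_--2\vartheta}\big)<\infty .
\]
For $j>j_0$ let $\zeta_j$ be a cutoff with compact support in $\Omega\cap\{t\ge t_{j+1}\}$. On $\supp g$ let it equal $1$ for $t\ge t_j$ and be affine in $t$ for $t_{j+1}\le t\le t_j$. Then
\[
\int g\,(1+|J|^2)|\nabla\zeta_j|^2\lesssim t_j^{1/2+e_+}\,t_j^{-e_+}\,t_j^{-2}\,t_j^{3/2}=1 .
\]

Let $D_j=\Omega\cap\{t>t_{j+2}\}$, and let $P_j$ be the closure of $U\cap\{t_{j+1}<t<t_j\}$. On $D_j$ the matrix $A$ is bounded and uniformly elliptic. Let $u_j$ equal $1$ on $P_j$, vanish on $\partial D_j$, and solve $Lu_j=0$ in $D_j\setminus P_j$. Since $P_j$ is a finite union of solid polytopes, $u_j$ is a positive continuous supersolution in $D_j$. The function $w_j=-\log u_j$ vanishes on $P_j$. So \eqref{transport} and \eqref{pipeineq} give
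\[
\int w_j\,d\nu_{t_{j_0}}=\int\zeta_j^2\,\mathbf F\cdot\nabla w_j\le C,
\]
with $C$ independent of $j$. Thus $u_j\ge e^{-C}$ at some point of the top section of the tree.

A subsequence of $u_j$ therefore converges locally uniformly in $\Omega$ to a solution $u$ with $0\le u\le1$ and $u\not\equiv0$. Near any point of $\partial\Omega\setminus\mathcal K$ we have $A=I$. There the $u_j$ are harmonic and vanish on the convex boundary $\partial D_j$, so $u_j\le C\dist(\cdot,\partial D_j)$ locally, uniformly in $j$. Hence $u$ vanishes continuously on $\partial\Omega\setminus\mathcal K$. This proves (a) and (b).

\subsection{A horn: part (c)}
We first work in the upper half-space. Let $H\ge10$, $\rho(t)=e^{-t^2}$, and
\[
U=\{1<t<H,\ |x|<\rho(t),\ x_2\ne0\}.
\]
Let $\nu_t$ be uniform on the section, with $V=x\rho'/\rho$. Let $a=1$, and let $\varphi$ be the polar angle of $(x_1,x_2)$ on each of the two halves of $U$. Define
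\[
g_0(t)=1+\int_1^t\frac{\rho(s)^{2-d}}{s^2}\,ds,\qquad
\chi=\begin{cases}\min\big(1,(2-|x|/\rho)_+\big),&d\ge3,\\[2pt]
\min\big(1,(2t^{-2}\log\frac1{|x|}-1)_+\big),&d=2.\end{cases}
\]
If $d\ge3$, then $g_0\approx t^{-3}\rho^{2-d}$ and $\int|\nabla\chi|^2dx\lesssim\rho^{d-2}$. If $d=2$, then $g_0\approx1$, $\chi$ is supported in $|x|\le\rho^{1/2}$, and $\int|\nabla\chi|^2dx\lesssim t^{-2}$. In both cases $\chi=1$ on $U$, and for $t\ge1$
\[
g_0'\lesssim t\,g_0,\qquad g_0(t)\int\big(|\nabla\chi|^2+t^2\chi^2\big)\,dx\lesssim t^{-2}.
\]
Let $g=g_0\chi^2$ for $1\le t\le H$. Extend it by $g(x,1)$ for $t<1$, and by $g(x,H)(H+1-t)_+^2$ for $t>H$. Then $\int_{\{t>1,\,g>0\}}|\nabla g|^2/g\lesssim1$, uniformly in $H$.

Lemma \ref{pipe} gives a field $J^H$ with $|J^H|\approx t/\rho(t)$ on $U$. Hence
\begin{equation}\label{slice}
\int|J^H(x,t)|^d\,dx\lesssim t^d .
\end{equation}
Take $\zeta$ equal to $\min(1,(t-1)_+)$ on $\supp g$. The right side of \eqref{pipeineq} is then bounded independently of $H$. By \eqref{transport} applied to $\zeta^2w$, the left side equals
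\[
\int w\,d\nu_H-\int_1^22(t-1)\int w\,d\nu_t\,dt .
\]
So every positive solution for the matrix $I+J^H$ satisfies
\begin{equation}\label{horn}
\max_{|x|\le1}u(x,H)\ge c\min_{|x|\le1,\ 1\le t\le2}u ,
\end{equation}
with $c$ independent of $H$. Only the equation in the half-ball of radius $2H$ is used.

For $k\ge10$ let $Q_k=(2^{-k},0,\dots,0)$, $s_k=4^{-k}$ and $r_k=s_k/k$. Transplant $J^H$ with $H=k$ by the map $X\mapsto Q_k+r_kX$. This gives horns of height $s_k$, lying in the disjoint balls $B(Q_k,10s_k)$. Let $J$ be the sum of these fields, and let $A=I+J$ on $\Omega$.

By \eqref{slice}, $\alpha_{n-1}$ is bounded. It vanishes outside the truncated cones
\[
\Gamma_k=\{Z:\ |Z-Q_k|\le C\delta(Z),\ \delta(Z)\le Cs_k\}.
\]
If $\Delta$ has radius $R$, then $\int_{\Gamma_k\cap T(\Delta)}\delta^{-1}\lesssim\min(R,s_k)^d$. The terms with $s_k\le R$ sum to at most $CR^d$, and only boundedly many cones with $s_k>R$ meet $T(\Delta)$. So $\alpha_{n-1}\in\CM$.

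Suppose that the $L^p$ Dirichlet problem is solvable. Let $u_k$ be the solution with continuous data $f_k$, where $1_{\Delta(Q_k,r_k)}\le f_k\le1_{\Delta(Q_k,2r_k)}$. In $\Omega\cap B(Q_k,10r_k)$ the matrix $A$ is bounded independently of $k$. The classical boundary H\"older and Harnack estimates therefore give $u_k\gtrsim1$ on the image of $\{|x|\le1,\ 1\le t\le2\}$. By \eqref{horn}, $u_k\gtrsim1$ at some point of height $s_k$. Consequently
\[
s_k^d\lesssim\|Nu_k\|_{L^p(\sigma)}^p\lesssim\|f_k\|_{L^p(\sigma)}^p\lesssim(s_k/k)^d ,
\]
which is false for large $k$. This proves (c). \qed

\end{document}
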